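\documentclass[12pt]{article}
\usepackage{amssymb, amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newenvironment{proof}{{\em Proof.} }{\par\medskip}
\newcommand{\qed}{\hfill$\square$}
\newcommand{\PSPACE}{\mathrm{PSPACE}}
\newcommand{\NSPACE}{\mathrm{NSPACE}}
\newcommand{\EXPSPACE}{\mathrm{EXPSPACE}}
\newcommand{\NEXP}{\mathrm{NEXPTIME}}
\newcommand{\Pos}{\mathrm{Pos}}
\newcommand{\cone}{\mathrm{cone}}
\newcommand{\Yes}{\mathrm{Yes}}
\newcommand{\No}{\mathrm{No}}
\newcommand{\In}{\mathrm{In}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\Leaf}{\mathrm{Leaf}}
\newcommand{\RR}{{\mathcal R}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\ov}[1]{\overline{#1}}
\renewcommand{\phi}{\varphi}

\begin{document}

\title{The positive theory of equations with thin rational
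constraints in free groups is $\PSPACE$--complete}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\paragraph{ACM Classification} F.2.2, F.4.1, F.4.3.\\
{\bf Subject Descriptor} Positive Theories of Free Groups.

\begin{abstract}
Diekert, Guti\'errez, and Hagenah showed that existential sentences with
rational constraints over free groups can be decided in polynomial space.
They asked which constraints can be combined with universal quantifiers.
We extend their $\PSPACE$ bound to positive subformulae with any number
of quantifier alternations, provided that each constraint in these
subformulae is \emph{thin}, that is, it avoids some reduced word as a factor.
This class of constraints is optimal: every other proper rational subset
makes the positive theory $\NEXP$--hard or worse.
Moreover, the positive theory is elementary recursive if and only if each
constraint is the union of a recognizable set and a thin set. It is
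undecidable as soon as one constraint does not agree with a recognizable
set up to a thin set. For the existential theory with fixed constraints we
lower the space bound from $\NSPACE(n\log n)$ to $\NSPACE(n)$.
\end{abstract}

\section{Introduction}\label{sec:intro}

Makanin proved that the existential theory and the positive theory of a free
group are decidable \cite{mak82,mak84}. The second result rests on a theorem
of Merzlyakov \cite{merz66}, by which the universal variables of a positive
sentence can be treated as new generators. Building on Plandowski's algorithm
for word equations \cite{pla04}, Diekert, Guti\'errez, and Hagenah
\cite{dgh} showed that the existential theory is $\PSPACE$--complete in the
presence of rational constraints. Recompression later gave sharper space
bounds \cite{djp}. For fixed constraints Ciobanu, Diekert, and Elder obtained
$\NSPACE(n\log n)$ and suggested that this might be optimal
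\cite{cde15,cde16}. Je\.z reached nondeterministic linear space for word
equations in free monoids \cite{jez22}.

Less is known about constraints together with universal quantifiers.
The last section of \cite{dgh} observes that the positive theory with
arbitrary rational constraints is undecidable, because it contains the
positive theory of a free monoid \cite{mar82,dur95}. It ends by asking for
which constraints decidability holds. The closest result known to us is due to
Diekert and Lohrey \cite{dl04}, see also \cite{dl08}: recognizable
constraints, which are given by homomorphisms to finite groups, are allowed.

The present paper extends the $\PSPACE$ bound of \cite{dgh} to a class of
sentences with unbounded alternation (Theorem~\ref{main}). The outer
existential variables may be subject to negations and to all rational
constraints, as in \cite{dgh}. The inner part is positive and its constraints
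are thin. For example, all regular sets of positive words are thin. So the
undecidability just mentioned is not caused by the free monoid as a
constraint: one needs its complement.

We then show that the class of constraints cannot be enlarged.
Theorem~\ref{classes} divides all rational subsets into four types. The
corresponding positive theories are in $\PSPACE$, between $\NEXP$ and
$\EXPSPACE$, not elementary recursive, and undecidable. This answers the
question of \cite{dgh} completely if decidability in elementary time is asked
for. For decidability as such it settles all types except the third one, which
contains Tarski's decision problem. Finally, Theorem~\ref{linear} removes the
logarithmic factor from the space bound for the existential theory.

The upper bounds are reductions to \cite{dgh} and \cite{cde15}. The
elimination of universal quantifiers follows the method of Merzlyakov and
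Makanin, and the branching over a finite group is taken from Diekert and
Lohrey. What we add is that thin constraints survive this elimination. The
main new work is the converse. Using a group inside a finite monoid which
recognizes the constraint, we show that every constraint not covered by the
elimination defines the inequation $X\neq 1$. A related dichotomy for rational
subsets of free groups is due to S\'enizergues \cite{sen96}, but we do not use
it. The pairing function in our lower bounds comes from the test words of
Ivanov and Lee \cite{iva98,lee02}.

\section{Thin and Recognizable Subsets}\label{sec:sets}

Throughout, $\Sigma$ is a finite alphabet containing two different letters $a$
and $b$. We let $\Gamma=\Sigma\cup\ov\Sigma$, and $F=F(\Sigma)$ is the free
group. The inverse of $w$ is written $\ov w$. Elements of $F$ are identified
with reduced words over $\Gamma$; prefixes and factors of group elements refer
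to these words. For $u\in F$ we let $\cone(u)$ be the set of elements with
prefix $u$.

Since $|\Gamma|\geq4$, any two reduced words can be joined by a letter so that
the result is reduced. Hence, given finitely many reduced words and a letter
$\gamma$, some reduced word contains all of them as factors and begins and
ends with $\gamma$. We use this without further mention.

A subset of $F$ is \emph{rational} if it is the image of a regular language
over $\Gamma$; it is specified by a non-deterministic finite automaton. By
Benois' theorem \cite{ben69} the reduced words of a rational subset form a
regular language, and an automaton for it is found in polynomial time. In
particular, the rational subsets form an effective Boolean algebra. A subset is
\emph{recognizable} if it is a union of cosets of a normal subgroup of finite
index. Recognizable subsets are rational. If $h:F\to G$ is a homomorphism onto
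a finite group, then every element of $G$ is the image of a word in $\Sigma^*$
of length less than $|G|$.

We call $N\subseteq F$ \emph{thin} if some reduced word is not a factor of any
element of $N$. We say that $N$ \emph{avoids} this word. For the relation to
densities of rational subsets see \cite{car26}.

\begin{lemma}\label{thin}
The thin sets are closed under subsets, finite unions, inversion, and
translations $N\mapsto cNd$ with $c,d\in F$. The intersection of a cone with a
non-empty recognizable set is never thin.
\end{lemma}

\begin{proof}
Subsets and inversion are clear. A union avoids any reduced word which contains
an avoided word of each member. If $N$ avoids $w$ and $pws$ is reduced with
$|p|>|c|$ and $|s|>|d|$, then $cNd$ avoids $pws$. For the last claim, extend a
given word $u$ to a reduced word which contains a given $w$ and ends with $b$.
By appending a word from $\Sigma^*$ we reach any prescribed coset. \qed
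\end{proof}

The \emph{type} of a rational set $R\subseteq F$ is the number of the first
statement in the following list which holds.
\begin{enumerate}
\item $R$ is thin or $R=F$.
\item $R=K\cup N$, where $K$ is recognizable and $N$ is thin.
\item The symmetric difference of $R$ and some recognizable set is thin.
\item None of the above.
\end{enumerate}
In the second case we can take $N=R\setminus K$, which is rational. The type of
a non-empty finite family of rational sets is the largest type of a member.

\begin{example}\label{ex-types}
Finite sets and regular subsets of $\Sigma^*$ have type~1. Proper subgroups of
finite index have type~2. The sets $F\setminus\{1\}$ and $F\setminus\Sigma^*$
have type~3. The set $\cone(a)$ has type~4. So has the set of elements with an
even number of factors $ab$: if $w$ ends with $a$, then it contains exactly one
of $wa^kb^k$ and $wa^{2k}$, although these words are congruent modulo every
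normal subgroup of index $k$.
\end{example}

\section{The Positive Theory}\label{sec:results}

The atomic formulae are the equations $W=1$, where $W$ is a word in constants
from $\Gamma$, variables, and their inverses, and the constraints $X\in R$,
where $X$ is a variable and $R$ is rational. We write $W\in R$ for
$\exists X(X=W\wedge X\in R)$. A formula is \emph{positive} if it is built from
atomic formulae by $\wedge$, $\vee$, $\exists$, and $\forall$. For a family
$\RR$ of rational sets, $\Pos(\RR)$ is the set of positive sentences with
constraints from $\RR$ which are true in $F$.

Our starting point is the following result.

\begin{proposition}[{\cite{dgh}}]\label{exist}
Deciding the truth in $F(\Sigma)$ of an existentially quantified Boolean
combination of equations and rational constraints is $\PSPACE$--complete.
Here $\Sigma$ and the automata belong to the input.
\end{proposition}

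It is the special case of the next theorem in which $\psi$ is absent.

\begin{theorem}\label{main}
The decision problem below is $\PSPACE$--complete.

INPUT: An alphabet $\Sigma$ with $|\Sigma|\geq2$ and a sentence
$\exists Z_1\cdots\exists Z_k(\phi\wedge\psi)$. Here $\phi$ is any Boolean
combination of equations and rational constraints, and $\psi$ is a positive
formula, with arbitrary quantifiers, whose constraints are thin rational sets.

QUESTION: Is the sentence true in $F(\Sigma)$?
\end{theorem}

Hardness is inherited from the intersection problem for regular subsets of
$\Sigma^*$ \cite{koz77}. These sets are thin, so it holds even without $\phi$.
The condition on the input can be checked in polynomial space: from Benois'
automaton we get an automaton for all factors of elements of $R$, and we test
whether it rejects some reduced word.

The second theorem shows that Theorem~\ref{main} is optimal with respect to the
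constraints in $\psi$.

\begin{theorem}\label{classes}
Let $\RR$ be a non-empty finite family of rational subsets of~$F$.
\begin{enumerate}
\item If $\RR$ has type~1, then $\Pos(\RR)$ is in $\PSPACE$.
\item If $\RR$ has type~2, then $\Pos(\RR)$ is $\NEXP$--hard and belongs to
      $\EXPSPACE$.
\item If $\RR$ has type~3 or~4, then the full first-order theory of $F$ reduces
      to $\Pos(\RR)$ in polynomial time, and $\Pos(\RR)$ is not elementary
      recursive.
\item If $\RR$ has type~4, then $\Pos(\RR)$ is undecidable.
\end{enumerate}
\end{theorem}

Thus $\Pos(\RR)$ is elementary recursive exactly for types~1 and~2. Unless
$\PSPACE=\NEXP$, it is in $\PSPACE$ exactly for type~1. The type can be
computed, see Remark~\ref{compute}.

The third theorem concerns existential sentences only.

\begin{theorem}\label{linear}
Fix $\Sigma$ and an arbitrary finite family $\RR$ of rational subsets of~$F$.
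The truth of existentially quantified Boolean combinations of equations and
constraints from $\RR$ is decidable in $\NSPACE(n)$, where $n$ is the length
of the input in bits.
\end{theorem}

The upper bounds are proved in Sections~\ref{sec:elim} and~\ref{sec:linear}.
The remaining sections contain the lower bounds.

\section{Elimination of Universal Quantifiers}\label{sec:elim}

We need a supply of words which cannot overlap.

\begin{lemma}\label{markers}
Let $w$ be a reduced word which begins and ends with $b$. Let $r\geq1$,
$L>|w|+r$, and $t_j=a^Lwa^jb^L$ for $1\leq j\leq r$. In any word, two different
occurrences of words from $\{t_1,\ov{t_1},\ldots,t_r,\ov{t_r}\}$ are disjoint.
\end{lemma}

\begin{proof}
Let occurrences of $t$ and $t'$ share a position, where $t'$ does not start
before $t$. The first $L$ letters of $t'$ form $a^L$ or $\ov b^{\,L}$, and the
last $L$ letters of $t$ form $b^L$ or $\ov a^{\,L}$. Hence $t'$ does not start
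within the last $L$ letters of $t$, and its first $L$ letters lie inside $t$.
But $t$ contains $a^L$ or $\ov b^{\,L}$ only as a prefix. So both occurrences
start at the same position. No word of the list is a prefix of another one,
hence $t=t'$. \qed
\end{proof}

Fix a homomorphism $h:F\to G$ onto a finite group. In this section positive
formulae are in prenex form, and each constraint is either $Y\in N$ with $N$
thin, or $h(Y)=g$ with $g\in G$.

For every non-empty finite sequence $s$ of elements of $G$ we take a new
letter~$x_s$. Let $\widehat F$ be the free group on $\Sigma$ and all these
letters. We extend $h$ by letting $h(x_s)$ be the last entry of $s$. Let $F_s$
be the subgroup generated by $\Sigma$ and the letters $x_{s'}$, where $s'$ is a
non-empty prefix of $s$. For the empty sequence $\varepsilon$ we have
$F_\varepsilon=F$. We translate a positive formula $\psi$ into formulae
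$\psi^s$ without universal quantifiers:
\begin{eqnarray*}
\psi^s&=&\psi\quad\mbox{if $\psi$ has no quantifiers},\\
(\exists Y\,\chi)^s&=&\exists Y\,(Y\in F_s\wedge\chi^s),\\
(\forall X\,\chi)^s&=&\bigwedge_{g\in G}\chi^{sg}[X:=x_{sg}].
\end{eqnarray*}
Here $sg$ is the sequence $s$ followed by $g$. The formulae $\psi^s$ are
interpreted in $\widehat F$, where a thin constraint still denotes the same
subset of $F$.

\begin{proposition}\label{elim}
Let $z$ be a tuple of elements of $F$. Then $\psi(z)$ holds in $F$ if and only
if $\psi^\varepsilon(z)$ holds in $\widehat F$.
\end{proposition}

\begin{proof}
We use induction on the number of quantifiers. Only the case
$\psi=\forall X\,\chi$ needs an argument. After renaming bound variables we can
write $\chi^\varepsilon$ as
$$\exists Y_1\in F_{s_1}\cdots\exists Y_m\in F_{s_m}:\;
\theta(Z,X,Y_1,\ldots,Y_m),$$
where $\theta$ is positive and has no quantifiers. Fix $g\in G$ and let $x$ be
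a further letter with $h(x)=g$. Renaming $x_g$ to $x$ and each $x_{gs}$ to
$x_s$, we see that $\chi^g(z,x_g)$ is equivalent to statement (B) below. By
induction it is enough to show that the following are equivalent.
\begin{itemize}
\item[(A)] $\chi^\varepsilon(z,v)$ holds for all $v\in F$ with $h(v)=g$.
\item[(B)] $\theta(z,x,Y_1,\ldots,Y_m)$ holds in $\widehat F*\langle x\rangle$
           for some $Y_i\in F_{s_i}*\langle x\rangle$.
\end{itemize}

Assume (B) and let $h(v)=g$. The retraction onto $\widehat F$ with $x\mapsto v$
preserves equations and values under $h$. It fixes all elements of $F$, and it
maps $F_s*\langle x\rangle$ into $F_s$. Hence true atomic formulae stay true,
and (A) follows.

Now assume (A). Let $\ell$ be the total length of the equations in $\theta$,
and let $r=3\ell+1$. The entries of $z$ and the thin constraints of $\theta$
together form a thin set $N$. Choose a reduced word $w\in\Gamma^*$, beginning
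and ending with $b$, such that $N$ avoids both $w$ and $\ov w$. Take
$t_1,\ldots,t_r$ as in Lemma~\ref{markers} with $L>|w|+r+|G|$, and let
$$v=t_1\cdots t_r\,c,$$
where $c\in\Sigma^*$ and $|c|<|G|$ is chosen so that $h(v)=g$. This word is
reduced. By Lemma~\ref{markers} it contains each $t_j$ exactly once and no
$\ov{t_j}$. By (A) there are values $Y_i\in F_{s_i}$ which satisfy $\theta$
for $Z=z$ and $X=v$.

Consider an equation of $\theta$ which is true under this assignment. It reads
$y_1\cdots y_k=1$, where each $y_i$ is a letter, or the value of a variable or
of its inverse. Let $p_i$ be the reduced form of $y_1\cdots y_i$, so
$p_0=p_k=1$. For each $i$ we have factorizations of words
\begin{equation}\label{tripod}
p_{i-1}=PQ,\qquad y_i=\ov QS,\qquad p_i=PS.
\end{equation}
We say that such a factorization \emph{cuts} $t_j$ if an occurrence of $t_j$ or
$\ov{t_j}$ meets both of its factors. By Lemma~\ref{markers} it cuts at most
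one $t_j$. All true equations together give at most $3\ell$ factorizations.
Hence some $t=t_j$ is never cut.

For a reduced word $y$ let $\mu(y)$ be obtained by replacing all occurrences of
$t$ by $x$ and all occurrences of $\ov t$ by $\ov x$. Then
$\mu(\ov y)=\ov{\mu(y)}$, and $\mu$ respects the factorizations in
(\ref{tripod}). This gives $\mu(p_i)=\mu(p_{i-1})\mu(y_i)$ in
$\widehat F*\langle x\rangle$, and therefore $\mu(y_1)\cdots\mu(y_k)=1$.
Moreover, $\mu$ fixes all letters and all elements of $N$.

Write $v=ptq$. Then $p,q\in F$ and $\mu(v)=pxq$. Let $\alpha$ be the
automorphism which fixes $\widehat F$ and maps $x$ to $\ov p\,x\,\ov q$. Then
$\alpha\mu(v)=x$. We have $h(\alpha(x))=h(\ov p\,v\,\ov q)=h(t)$, so
$\alpha\mu$ preserves values under $h$. It fixes the elements of $N$, among
them the entries of $z$, and it maps $F_s$ into $F_s*\langle x\rangle$. Thus
every true atomic formula of $\theta$ stays true when $\alpha\mu$ is applied to
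the values of all variables. Since $\theta$ is positive, (B) follows. \qed
\end{proof}

Let a sentence $\exists Z_1\cdots\exists Z_k(\phi\wedge\psi)$ be given, where
$\phi$ is as in Theorem~\ref{main} and $\psi$ is as in this section, with $u$
universal quantifiers. Let $n$ be its size, including the automata and the
multiplication table of $G$. By Proposition~\ref{elim} it is true in $F$ if and
only if
$$\exists Z_1\cdots\exists Z_k\,
(Z_1\in F\wedge\cdots\wedge Z_k\in F\wedge\phi\wedge\psi^\varepsilon)$$
is true in the free group on $\Sigma$ and the letters $x_s$ with $|s|\leq u$.
This is an existential sentence. Its constraints are rational: $F_s$ is
accepted with one state, and $h^{-1}(g)$ with $|G|$ states. It can be written
down in time polynomial in $n|G|^u$. By Proposition~\ref{exist} it is decided
in space polynomial in $n|G|^u$.

For the trivial group $G$ we obtain Theorem~\ref{main} and part~1 of
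Theorem~\ref{classes}; constraints $X\in F$ are always true. For a family of
type~2 we choose one homomorphism $h$ which recognizes all recognizable parts.
This gives the $\EXPSPACE$ bound in part~2, and a $\PSPACE$ bound for each
fixed number $u$.

\section{Linear Space}\label{sec:linear}

We prove Theorem~\ref{linear}. We use the following case of
\cite[Thm.~2]{cde15}: for fixed $\Sigma$ and $\RR$, the satisfiability of a
conjunction of atomic formulae and negated atomic formulae with $d$ symbols is
decidable in $\NSPACE(d\log d)$. Here a variable counts as one symbol. As noted
in \cite{cde16}, this is linear space when the number of different symbols is
proportional to $d$. We reduce every input to $d\in\OO(n/\log n)$ by the
classical counting argument behind dictionary compression, cf.~\cite{lz76}.

Let the input be a binary string of length $n$, and let
$\lambda=\frac12\log_2n$. There are at most $2\sqrt n$ strings of length at
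most $\lambda$. Hence, among disjoint factors of the input, at most
$2\sqrt n+n/\lambda$ are different.

We guess a truth value for each occurrence of an atomic formula and check that
these values satisfy the Boolean combination. This needs $\OO(n)$ bits. It
remains to solve a conjunction of atomic formulae and negated atomic formulae.
After deleting repetitions there are $\OO(n/\log n)$ of them.

Next we cut the word $W$ of each equation or inequation into blocks, from left
to right. A block is a longest sequence of symbols whose code has at most
$\lambda$ bits; a symbol with a longer code is a block by itself. Two
consecutive blocks of $W$ have more than $\lambda$ bits together. So there are
$\OO(n/\log n)$ blocks in all. For each different block $B$ with at most
$\lambda$ bits we introduce a variable $X_B$ and the equation $X_B=B$, and we
replace the blocks equal to $B$ by $X_B$. The new equations have
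$\OO(\sqrt n\log n)$ symbols.

The resulting conjunction is satisfiable if and only if the old one is. It has
$d\in\OO(n/\log n)$ symbols. With variables numbered consecutively it takes
$\OO(n)$ bits, and it is computed in linear space. Since $d\log d\in\OO(n)$,
Theorem~\ref{linear} follows.

\section{Pairs and Exponential Time}\label{sec:pairs}

Lee \cite{lee02}, extending Ivanov \cite{iva98}, constructed for each $k\geq2$
a group word $v_k$ in $k$ variables with two properties. First,
$v_k(X_1,\ldots,X_k)=1$ in $F$ if and only if $X_1,\ldots,X_k$ generate a
cyclic group. Second, if $v_k(X_1,\ldots,X_k)=v_k(Y_1,\ldots,Y_k)\neq1$, then
there is some $S\in F$ with $Y_i=SX_i\ov S$ for all $i$. We define
$$\langle X,Y\rangle=v_4(a,b,X,Y).$$
This value is never $1$, and only $S=1$ commutes with both $a$ and $b$. Hence
$(X,Y)\mapsto\langle X,Y\rangle$ is an injective mapping from $F\times F$
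to $F$.

\begin{proposition}\label{nexp}
If $R\neq F$ contains a non-empty recognizable set, then $\Pos(\{R\})$ is
$\NEXP$--hard.
\end{proposition}

\begin{proof}
Finitely many left translates of $R$ cover $F$. Let $c_1R,\ldots,c_kR$ be such
a cover with $k$ minimal, so $k\geq2$. Let $B_0(X)$ say that $X\in c_1R$, and
let $B_1(X)$ say that $X\in c_2R\cup\cdots\cup c_kR$. Both are positive
formulae. Every element satisfies one of them. By minimality, some element
satisfies only $B_0$ and some element satisfies only $B_1$. Therefore
$$\forall X\,\exists Z:\;\bigl((B_0(X)\wedge Z=a)\vee(B_1(X)\wedge Z=b)\bigr)
\wedge\chi(Z)$$
is equivalent to $\chi(a)\wedge\chi(b)$, and it contains $\chi$ only once. We
view $a$ and $b$ as the two Boolean values. So we can quantify universally over
Boolean variables, and a Boolean formula in negation normal form becomes a
positive formula.

The following problem is $\NEXP$--complete \cite{bfl91}. Given is a Boolean
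formula $\beta(y,i_1,i_2,i_3,t_1,t_2,t_3)$, where $y$ is a tuple of Boolean
variables, each $i_j$ is a tuple of $s$ Boolean variables, and each $t_j$ is a
single one. We ask for a Boolean function $f$ of $s$ variables such that
$\beta(y,i_1,i_2,i_3,f(i_1),f(i_2),f(i_3))$ holds for all $y,i_1,i_2,i_3$.

For $i=(I_1,\ldots,I_s)$ let $\Leaf(Y,i,T)$ state that $T=a\vee T=b$, and that
there are $Y_0=Y,Y_1,\ldots,Y_s=T$ and $Y'_1,\ldots,Y'_s$ such that
$$\bigwedge_{j=1}^s\Bigl((I_j=a\wedge Y_{j-1}=\langle Y_j,Y_j'\rangle)\vee
(I_j=b\wedge Y_{j-1}=\langle Y_j',Y_j\rangle)\Bigr).$$
By injectivity, $Y$ and $i$ admit at most one $T$. Consider the positive
sentence which says: there is some $Y$ such that for all Boolean values of
$y,i_1,i_2,i_3$ there are $T_1,T_2,T_3$ with
$$\bigwedge_{j=1}^3\Leaf(Y,i_j,T_j)\;\wedge\;\beta(y,i_1,i_2,i_3,T_1,T_2,T_3).$$
It is computable in polynomial time. If it is true, then $\Leaf(Y,i,f(i))$
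defines a suitable function $f$. Conversely, given $f$, we write its values at
the leaves of a complete binary tree of depth $s$ and obtain $Y$ by applying
the pairing at each inner node. \qed
\end{proof}

A set of type~2 satisfies the hypothesis. This completes part~2 of
Theorem~\ref{classes}.

\section{From Constraints to Inequations}\label{sec:neq}

In this section and the next one $R$ is a fixed rational set. We choose a
homomorphism $\eta$ from $\Gamma^*$ onto a finite monoid $M$ with zero such
that
\begin{itemize}
\item $\eta(w)=0$ if and only if $w$ is not reduced,
\item $\eta(w)\in\eta(R)$ if and only if $w$ is a reduced word in $R$.
\end{itemize}
To obtain it, take a surjective homomorphism which recognizes both the reduced
words and those in $R$, and collapse the ideal formed by the images of
non-reduced words.

\begin{lemma}\label{group}
For $\gamma\in\{a,b\}$ there is a reduced word $e=e_\gamma$, beginning and
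ending with $\gamma$, such that
$$G_e=\{\,\eta(eye)\mid y\in\Gamma^*\,\}\setminus\{0\}$$
is a group with neutral element $\eta(e)$.
\end{lemma}

\begin{proof}
Take a reduced word which begins and ends with $\gamma$ and which contains a
representative of every non-zero element of $M$. Let $e$ be a power of it such
that $f=\eta(e)$ is idempotent. Since $ee$ is reduced, $G_e$ is a monoid with
neutral element $f$. Let $g\in G_e$. By the choice of $e$ we have $f=mgm'$ for
some $m,m'\in M$. Hence $f=(fmf)\,g\,(fm'f)$, and all three factors lie in
$G_e$. In a finite monoid every factor of the neutral element is invertible.
\qed
\end{proof}

Let $\omega=|M|!$ and define the group word
$$V(X,Z,Z')=(ZX\ov Z\;Z'X\ov{Z'})^{\omega}.$$
It vanishes for $X=1$. For every other $X$ it can imitate $e_a$ and $e_b$.

\begin{lemma}\label{imitate}
Let $1\neq X\in F$ and $e\in\{e_a,e_b\}$. There are $Z,Z'\in F$ such that the
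reduced form of $V(X,Z,Z')$ has the image $\eta(e)$.
\end{lemma}

\begin{proof}
Let $X_0$ be a cyclically reduced conjugate of $X$. For a reduced word $p$, the
word $p\gamma X_0\ov\gamma\,\ov p$ is reduced for all but at most three
letters $\gamma$. So $X$ has reduced conjugates $ey\ov e$ and $\ov ey'e$. Their
product $ey\ov e\,\ov ey'e$ is reduced and has its image in $G_e$. The
$\omega$-th power of this word has the image $\eta(e)$, and so it is reduced,
too. \qed
\end{proof}

\begin{proposition}\label{neq}
If $R$ has type~3 or~4, then $X\neq1$ is equivalent in $F$ to a formula
$\exists Z_1\cdots\exists Z_4:W\in R$.
\end{proposition}

\begin{proof}
Let $\Delta=\Gamma\cup\{A,B\}$ with two new letters. We extend $\eta$ to
$\Delta^*$ by $\eta(A)=\eta(e_a)$ and $\eta(B)=\eta(e_b)$. Let
$\pi:\Delta^*\to F$ be the homomorphism which fixes $\Gamma$ and erases $A$ and
$B$. Put $e=e_a$ and
$$K=\{\,\pi(w)\mid w\in\Delta^*A\Delta^*,\ \eta(w)\in\eta(R)\,\}.$$

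First, $R\setminus K$ avoids $e$. Indeed, if $yey'$ is a reduced word in $R$,
then $yeAy'$ has the same images under $\eta$ and under $\pi$.

Second, $K$ is recognizable. To see this, define a homomorphism
$\tau:\Gamma^*\to\Delta^*$ by
$$\tau(\gamma)=A\gamma A\quad\mbox{for }\gamma\neq\ov a,\qquad
\tau(\ov a)=AB\,\ov a\,BA.$$
If we substitute $e_a$ for $A$ and $e_b$ for $B$, each of these words becomes
reduced. So $\gamma\mapsto\eta\tau(\gamma)$ extends to a monoid homomorphism
$\vartheta:\Gamma^*\to G_e$. The pairs $(\pi(y),\vartheta(y))$ with
$y\in\Gamma^*$ form a submonoid $S$ of $F\times G_e$ which projects onto $F$.
It is a subgroup: for $(x,g)\in S$ there is some $(\ov x,g')\in S$, and their
product $(1,gg')$ has finite order. It follows that
$$H=\{\,x\in F\mid(x,\eta(e))\in S\,\}$$
is a normal subgroup of $F$ of index at most $|G_e|$. Now let
$\eta(w_1Aw_2)\in\eta(R)$ and $x\in H$. Choose $y\in\Gamma^*$ with $\pi(y)=x$
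and $\vartheta(y)=\eta(e)$. Then $w_1\tau(y)Aw_2$ has the same image under
$\eta$ as $w_1Aw_2$, and its image under $\pi$ is $\pi(w_1)\,x\,\pi(w_2)$.
Hence $K$ is a union of cosets of $H$.

If $K\subseteq R$, then $R=K\cup(R\setminus K)$ has type at most~2. So there is
a word $w\in\Delta^*$ with $\eta(w)\in\eta(R)$ and $\pi(w)\notin R$. Let $W$
arise from $w$ by substituting $V(X,Z_1,Z_2)$ for $A$ and $V(X,Z_3,Z_4)$ for
$B$. For $X=1$ the value of $W$ is always $\pi(w)\notin R$. For $X\neq1$ we use
Lemma~\ref{imitate} to replace $A$ and $B$ by reduced words with the images
$\eta(A)$ and $\eta(B)$. The resulting word over $\Gamma$ has the image
$\eta(w)\in\eta(R)$, so it belongs to $R$. \qed
\end{proof}

\begin{example}
For $R=\cone(a)$ a simpler formula of the same kind works: $X\neq1$ is
equivalent to $\exists Z:ZX\ov Z\in R$.
\end{example}

We can now prove part~3 of Theorem~\ref{classes}. In a first-order sentence
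without constraints we move all negations to the equations and remove them by
Proposition~\ref{neq}. This is a polynomial time reduction to $\Pos(\RR)$.
Ferrante and Rackoff \cite[Ch.~8]{fr79} proved that the first-order theory of
a countably infinite set with an injective binary function is never elementary
recursive. The function $\langle X,Y\rangle$ is given by a word, so the theory
of $F$ with constants is not elementary recursive. Hence neither is
$\Pos(\RR)$.

\section{Separating Cones}\label{sec:cones}

A formula $U(X)$ \emph{separates cones} if it is true on all of some
$\cone(u)$ and false on all of some $\cone(u')$. Nothing is required for the
other elements.

\begin{proposition}\label{separate}
If $R$ has type~4, then some positive formula with the constraint $R$ separates
cones.
\end{proposition}

\begin{proof}
Let $e=e_a$. For each $g\in G_e$ fix a word $w_g\in e\Gamma^*e$ with
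$\eta(w_g)=g$. A \emph{frame} is a pair $(p,s)$ of words such that $pes$ is
reduced. It is \emph{long} for $(c,d)\in F\times F$ if $|p|>|c|$ and $|s|>|d|$.
In this case we let
$$D_{c,d}(p,s)=\{\,g\in G_e\mid c\,pw_gs\,d\in R\,\}.$$
The cancellation in this product does not reach $w_g$. So the set does not
depend on the choice of the words $w_g$. We distinguish two cases.

\medskip
First case: There are pairs $(c,d)$ and $(c',d')$, possibly equal, such that
$$\nu(p,s)=|D_{c,d}(p,s)\cap D_{c',d'}(p,s)|$$
is not constant on the frames which are long for both pairs. If $(p,s)$ and
$(p',s')$ are such frames, then so is $(p',s)$. Hence $\nu$ differs on two
frames with a common component.

Suppose that $\nu(p,s)>\nu(p',s)$. For $z\in\{a,b,\ov b\}$ let $U_z(X)$ say
that there are at least $\nu(p,s)$ elements $g\in G_e$ with
$$c\,Xzw_gs\,d\in R\quad\wedge\quad c'\,Xzw_gs\,d'\in R.$$
Let $U(X)$ say that at least two of the three formulae $U_z(X)$ hold. These are
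positive formulae. Let $X=pey$ be reduced. For at least two of the letters $z$
the word $Xzw_gs=p(eyzw_g)s$ is reduced. For such a letter,
$\eta(eyzw_g)=\eta(eyze)\,g$ runs through $G_e$ when $g$ does. So exactly
$\nu(p,s)$ elements $g$ are counted, and $U(X)$ is true. For $X\in\cone(p'e)$
the same argument gives the count $\nu(p',s)$ for at least two letters $z$, and
$U(X)$ is false.

If $\nu(p,s)>\nu(p,s')$, we use the products $c\,pw_gz\ov X\,d$ and
$c'\,pw_gz\ov X\,d'$ instead. By the mirror argument the resulting formula is
true on $\cone(\ov{es})$ and false on $\cone(\ov{es'})$.

\medskip
Second case: All these functions $\nu$ are constant. We show that $R$ has type
at most~3. Whether two finite sets are equal is determined by their sizes and
the size of their intersection. So, if $D_{c,d}(p,s)=D_{c',d'}(p,s)$ holds for
one frame which is long for both pairs, then it holds for all such frames. We
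then write $(c,d)\sim(c',d')$. Finitely many pairs can always be compared in a
common frame. Hence $\sim$ is an equivalence relation with at most $2^{|G_e|}$
classes.

For $x,y\in F$ and sufficiently long frames we have
$D_{cx,yd}(p,s)=D_{c,d}(xp,sy)$, where $xp$ and $sy$ are taken in reduced form.
Thus $(c,d)\mapsto(cx,d)$ and $(c,d)\mapsto(c,yd)$ induce a right and a left
action of $F$ on the finite set of classes. Let $H$ be the intersection of the
two kernels. It is normal of finite index, and the class of $(c,d)$ depends
only on $cH$ and $dH$.

Let $ced$ be a reduced word. Since $\eta(e)$ is idempotent, we have $ced\in R$
if and only if $\eta(e)\in D_{c,d}(e^k,e^k)$, where $k$ is any large number.
So the membership of $ced$ in $R$ depends only on $cH$ and $dH$. Choose
$y\in\Sigma^*$ with $cey\in H$, and let $k\geq1$ be a common multiple of
$|G_e|$ and the index of $H$. The reduced word
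$$c(ey)^ked=(cey)\;e\;\bigl((ye)^{k-1}d\bigr)$$
has the same image under $\eta$ and the same coset as $ced$. On the right-hand
side the first factor lies in $H$, so the coset of the last factor is
determined by that of $ced$. Therefore, for reduced words with the factor $e$,
membership in $R$ depends only on the coset modulo $H$. This means that the
symmetric difference of $R$ and some union of cosets avoids $e$. \qed
\end{proof}

\begin{remark}\label{compute}
The type of $R$ is computable. Type~1 was discussed after Theorem~\ref{main}.
The set $K$ in the proof of Proposition~\ref{neq} is effectively rational, and
the type is at most~2 if and only if $K\subseteq R$. Indeed, if
$K\not\subseteq R$, then $X\neq1$ is definable, so $\Pos(\{R\})$ is not in
$\EXPSPACE$. To distinguish types~3 and~4 we search in parallel for a
recognizable set which agrees with $R$ up to a thin set, and for pairs and
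frames as in the first case above. One search succeeds. If both did, the set
defined by $U$ would agree with a recognizable set $K'$ up to a thin set. By
Lemma~\ref{thin} the two cones would force both $K'=F$ and $K'=\emptyset$.
\end{remark}

\section{Encoding Finite Graphs}\label{sec:graphs}

It remains to prove part~4 of Theorem~\ref{classes}. Let $R$ have type~4. By
Proposition~\ref{separate} some positive formula $U$ is true on $\cone(u)$ and
false on $\cone(u')$. It yields prefix tests which are reliable up to a margin.

\begin{lemma}\label{margin}
There is a reduced word $t$, beginning and ending with $b$, with the following
property. If $t'\in\{t,\ov t\}$ and $rt'$ is reduced, then there are positive
formulae $\Yes_{r,t'}(X)$ and $\No_{r,t'}(X)$ such that
\begin{itemize}
\item on $\cone(rt')$ the first one is true and the second one is false,
\item outside $\cone(r)$ the first one is false and the second one is true.
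\end{itemize}
\end{lemma}

\begin{proof}
The two cones are disjoint. So $u=wu_1$ and $u'=wu_2$, where $u_1$ and $u_2$
are non-empty and begin with different letters. The word $t_0=\ov{u_2}u_1$ is
reduced. If $Z\in\cone(t_0)$, then $u'Z\in\cone(u)$ and $U(u'Z)$ is true. If
$Z$ does not begin with the first letter of $t_0$, then $u'Z\in\cone(u')$ and
$U(u'Z)$ is false. In the same way $U(uZ)$ is false for
$Z\in\cone(\ov{t_0})$, and it is true if $Z$ does not begin with the first
letter of $\ov{t_0}$.

Choose $t$ with both factors $t_0$ and $\ov{t_0}$. Write
$t'=pt_0p'=q\,\ov{t_0}\,q'$ and let
$$\Yes_{r,t'}(X)=U(u'\,\ov{rp}\,X),\qquad \No_{r,t'}(X)=U(u\,\ov{rq}\,X).$$
For $X\in\cone(rt')$ we have $\ov{rp}X\in\cone(t_0)$ and
$\ov{rq}X\in\cone(\ov{t_0})$, which gives the first claim. If $Z=\ov{rp}X$
begins with the first letter of $t_0$, then $X=rpZ$ is reduced as written and
lies in $\cone(r)$. The same holds for $q$ and $\ov{t_0}$. This gives the
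second claim. \qed
\end{proof}

Fix $L>|t|$. For $j\in\{0,1,2\}$ let $O_j(P,Y)$ be the statement
$$\ov PY\in\cone(\ov a^{\,L}t^j)\quad\mbox{and}\quad
\ov P\in\cone(a^L\ov t^{\,j}).$$
It holds if and only if $P$ is a prefix of $Y$ which ends in the middle of a
factor $t^j\ov a^{\,2L}t^j$ of $Y$. We define positive formulae
\begin{eqnarray*}
\In(P,Y)&=&\Yes_{\ov a^Lt,\;t}(\ov PY)\;\wedge\;\Yes_{a^L\ov t,\;\ov t}(\ov P),\\
\Out(P,Y)&=&\No_{\ov a^L,\;t}(\ov PY)\;\vee\;\No_{a^L,\;\ov t}(\ov P).
\end{eqnarray*}
By Lemma~\ref{margin} we have, for all $P$ and $Y$,
\begin{equation}\label{sandwich}
O_2\Rightarrow\In\Rightarrow O_1\qquad\mbox{and}\qquad
\neg O_0\Rightarrow\Out\Rightarrow\neg O_1.
\end{equation}
We call $Y$ a \emph{code} if it satisfies the positive formula
$\forall P\,(\In(P,Y)\vee\Out(P,Y))$. The set $S(Y)=\{\,P\mid\In(P,Y)\,\}$
consists of prefixes of $Y$, so it is finite. If $Y$ is a code, then by
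(\ref{sandwich}) the formula $\Out$ defines exactly the complement of $S(Y)$.

Let $\ell=t^2\ov a^{\,L}$, $r=\ov a^{\,L}t^2$, and $m=\ell r$. The set
$$T(Y)=\{\,X\in F\mid\exists P:\;P\in S(Y)\wedge PrX\ell\in S(Y)\,\}$$
is finite, too. We associate with $Y$ a finite directed graph. Its vertices are
the elements $X\in T(Y)$ with $Xa=aX$, and there is an edge from $X$ to $X'$ if
$XbX'\in T(Y)$.

\begin{lemma}\label{graphs}
Every non-empty finite directed graph is isomorphic to the graph of some code.
\end{lemma}

\begin{proof}
Let the vertices be $1,\ldots,n$. Let $w_1,\ldots,w_k$ list the words $a^i$ for
all vertices $i$ and the words $a^iba^j$ for all edges $(i,j)$. The word
$$Y=mw_1mw_2\cdots mw_km$$
is reduced, and $\ov a^{\,2L}$ occurs in it only in the middle of the displayed
factors $m$. So $O_0(P,Y)$ implies $O_2(P,Y)$. By (\ref{sandwich}), $Y$ is a
code, and $S(Y)$ consists of the $k+1$ prefixes which end in the middle of
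these factors. Hence $T(Y)$ consists of $\ov m$, the words
$w_imw_{i+1}\cdots mw_j$ with $i\leq j$, and the inverses of the words
$mw_im\cdots w_jm$ with $i\leq j$. Apart from $w_1,\ldots,w_k$, all of them
contain at least two letters from $\{b,\ov b\}$. The elements which commute
with $a$ are the powers of $a$, so the graph of $Y$ is the given one. \qed
\end{proof}

Let $\chi$ be a first-order sentence about directed graphs. We write down the
sentence which says that there is a code $Y$ whose graph is non-empty and
satisfies $\chi$. In the translation of $\chi$ we move all negations down to
equations and to statements $P\in S(Y)$. We replace $P\notin S(Y)$ by
$\Out(P,Y)$, and we remove inequations by Proposition~\ref{neq}. The result is
a positive sentence with the constraint $R$. By Lemma~\ref{graphs} it is true
if and only if $\chi$ has a finite model. By Trakhtenbrot's theorem
\cite{tra50} the existence of a finite model is undecidable, already for one
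binary relation. The proof of Theorem~\ref{classes} is complete.

\section{Conclusion}

The $\PSPACE$ bound for equations with rational constraints extends to
positive formulae with thin constraints, and to no further proper rational
subset unless $\PSPACE=\NEXP$. The constraints with an elementary positive
theory are determined without any hypothesis.

Three questions are not settled here. First, we have no criterion for
decidability within type~3. For the family $\{F\setminus\{1\}\}$ the positive
theory is equivalent to the full first-order theory of $F$, which is the
subject of \cite{km06}. The family $\{\Sigma^*,F\setminus\Sigma^*\}$ also has
type~3, and its positive theory is undecidable by \cite{mar82,dur95}. Second,
for type~2 there is a gap between $\NEXP$ and $\EXPSPACE$. Third,
Theorem~\ref{linear} says nothing about the conjecture that the existential
theory with fixed rational constraints is in $\mathrm{NP}$.

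\begin{thebibliography}{99}

\bibitem{bfl91} L.~Babai, L.~Fortnow, and C.~Lund.
Non-deterministic exponential time has two-prover interactive protocols.
{\em Comput. Complexity}, 1:3--40, 1991.

\bibitem{ben69} M.~Benois. Parties rationnelles du groupe libre.
{\em C. R. Acad. Sci. Paris, S\'er. A}, 269:1188--1190, 1969.

\bibitem{car26} A.~Carvalho. A language-theoretic approach to study the density
of subsets in free groups. arXiv:2603.28953, 2026.

\bibitem{cde15} L.~Ciobanu, V.~Diekert, and M.~Elder. Solution sets for
equations over free groups are EDT0L languages. ICALP 2015 version with full
proofs, arXiv:1502.03426, 2015.

\bibitem{cde16} L.~Ciobanu, V.~Diekert, and M.~Elder. Solution sets for
equations over free groups are EDT0L languages.
{\em Internat. J. Algebra Comput.}, 26:843--886, 2016.

\bibitem{dgh} V.~Diekert, C.~Guti\'errez, and C.~Hagenah. The existential
theory of equations with rational constraints in free groups is
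PSPACE-complete. {\em Inform. and Comput.}, 202:105--140, 2005.
arXiv:cs/0103018.

\bibitem{djp} V.~Diekert, A.~Je\.z, and W.~Plandowski. Finding all solutions of
equations in free groups and monoids with involution.
{\em Inform. and Comput.}, 251:263--286, 2016.

\bibitem{dl04} V.~Diekert and M.~Lohrey. Existential and positive theories of
equations in graph products. {\em Theory Comput. Syst.}, 37:133--156, 2004.

\bibitem{dl08} V.~Diekert and M.~Lohrey. Word equations over graph products.
{\em Internat. J. Algebra Comput.}, 18:493--533, 2008.

\bibitem{dur95} V.~G. Durnev. Undecidability of the positive
$\forall\exists^3$-theory of a free semigroup.
{\em Siberian Math. J.}, 36:917--929, 1995.

\bibitem{fr79} J.~Ferrante and C.~W. Rackoff.
{\em The Computational Complexity of Logical Theories}.
Lecture Notes in Mathematics 718, Springer, 1979.

\bibitem{iva98} S.~V. Ivanov. On certain elements of free groups.
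{\em J. Algebra}, 204:394--405, 1998.

\bibitem{jez22} A.~Je\.z. Word equations in non-deterministic linear space.
{\em J. Comput. System Sci.}, 123:122--142, 2022.

\bibitem{km06} O.~Kharlampovich and A.~Myasnikov. Elementary theory of free
non-abelian groups. {\em J. Algebra}, 302:451--552, 2006.

\bibitem{koz77} D.~Kozen. Lower bounds for natural proof systems.
In {\em Proc. 18th FOCS}, pages 254--266, 1977.

\bibitem{lee02} D.~Lee. On certain $C$-test words for free groups.
{\em J. Algebra}, 247:509--540, 2002. arXiv:math/0103108.

\bibitem{lz76} A.~Lempel and J.~Ziv. On the complexity of finite sequences.
{\em IEEE Trans. Inform. Theory}, 22:75--81, 1976.

\bibitem{mak82} G.~S. Makanin. Equations in a free group.
{\em Izv. Akad. Nauk SSSR Ser. Mat.}, 46:1199--1273, 1982.

\bibitem{mak84} G.~S. Makanin. Decidability of the universal and positive
theories of a free group. {\em Izv. Akad. Nauk SSSR Ser. Mat.}, 48:735--749,
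1984.

\bibitem{mar82} S.~S. Marchenkov. Unsolvability of the positive
$\forall\exists$-theory of a free semigroup.
{\em Sibirsk. Mat. Zh.}, 23:196--198, 1982.

\bibitem{merz66} Yu.~I. Merzlyakov. Positive formulae on free groups.
{\em Algebra i Logika}, 5(4):25--42, 1966.

\bibitem{pla04} W.~Plandowski. Satisfiability of word equations with constants
is in PSPACE. {\em J. ACM}, 51:483--496, 2004.

\bibitem{sen96} G.~S\'enizergues. On the rational subsets of the free group.
{\em Acta Inform.}, 33:281--296, 1996.

\bibitem{tra50} B.~A. Trakhtenbrot. The impossibility of an algorithm for the
decision problem for finite domains.
{\em Dokl. Akad. Nauk SSSR}, 70:569--572, 1950.

\end{thebibliography}

\end{document}
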